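\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Jac}{Jac}
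\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\dv}{div}

\title{Abelian subvarieties of plane Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Starting from the classical fact that every abelian variety embeds in a Jacobian, we ask whether Jacobians of smooth plane curves suffice. We show that in every positive characteristic $p$ they do not. Over the separable closure of its field of definition, the generic principally polarized abelian variety of dimension $g\geq(4p+1)^2$ does not embed in the Jacobian of a smooth plane curve of any degree. We deduce this from an inequality for linear series on any curve whose Jacobian contains it. The same inequality excludes complete intersections of comparable degrees, and shows that a nodal plane model of degree $d$ of such a curve has at least $(1/8-o(1))d^2$ nodes as $g\to\infty$. The question remains open over algebraically closed fields.
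\end{abstract}

\section{Introduction}

\subsection{The embedding problem for plane Jacobians}

Let $A$ be an abelian variety of dimension $g$ over a separably closed field $K$. By a \emph{plane Jacobian} we mean the Jacobian of a smooth curve $Z\subset\PP^2_K$, of arbitrary degree. The \emph{embedding problem} asks whether $A$ is always isomorphic to an abelian subvariety of a plane Jacobian.

If the plane curve is allowed to be singular, and we pass to its normalization, then the answer is yes. Indeed, restricting line bundles from the dual of $A$ to a general complete intersection curve $C$ of high degree embeds $A$ in $\Jac(C)$; see \cite{Gabber} for results of this kind over arbitrary fields. For smooth plane curves the problem is harder. They have unbounded genus, gonality, and number of moduli, so a lower bound on any of these invariants rules out only finitely many degrees. Since $K$ is separably closed, there is no Galois-theoretic obstruction either.

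We find an obstruction by comparing two properties of the tangent space of $A$, viewed inside $H^1(Z,\calO_Z)$. If $A$ varies in moduli as much as possible, then this subspace is annihilated by two coprime polynomials whose degrees are a small fraction of the degree of $Z$. In characteristic $p$, it is also stable under Frobenius. These properties turn out to be incompatible.

A principally polarized abelian variety over a field $K$ is called \emph{versal} if all of its polarized first-order deformations are induced by derivations of $K$ (see Definition~\ref{def:versal}). The basic example is the generic fiber of the universal family over the moduli space, and it remains versal over the separable closure. The following Theorem~\ref{thm:plane} therefore answers the embedding problem negatively in every positive characteristic.

\begin{maintheorem}\label{thm:plane}
Let $K$ be a field of characteristic $p>0$, and let $A$ be a versal principally polarized abelian variety over $K$ of dimension $g\geq(4p+1)^2$. For every smooth plane curve $Z$ over $K$, every homomorphism $A\to\Jac(Z)$ has zero differential. In particular, $A$ is not an abelian subvariety of a plane Jacobian over $K$, and does not admit a separable isogeny onto one.
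\end{maintheorem}

Our proof needs both derivations and Frobenius, so the fields to which it applies are imperfect. It does not settle the embedding problem over $\CC$, or over an algebraically closed field of characteristic $p$. Section~\ref{sec:closed} describes what the argument gives in those cases.

\subsection{Free linear series}

The only feature of a smooth plane curve of degree $d$ that we use, apart from its genus, is that its section ring agrees with a polynomial ring in degrees less than $d$.

\begin{definition}\label{def:free}
Let $C$ be a smooth projective curve over an algebraically closed field. A linear series $W\subseteq H^0(C,L)$ is called \emph{$n$-free} if the multiplication map
\[
\Sym^jW\longrightarrow H^0(C,L^{j})
\]
is bijective for all $0\leq j\leq n$.
\end{definition}

Theorem~\ref{thm:free} below is the main technical result of this paper. It places no assumption on the curve.

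\begin{maintheorem}\label{thm:free}
Let $K$ be a field of characteristic $p>0$, let $A$ be a versal principally polarized abelian variety over $K$ of dimension $g$, and let $C$ be a smooth projective geometrically connected curve over $K$. Suppose that there is a homomorphism $A\to\Jac(C)$ with nonzero differential. Let $\sigma\geq0$ be an integer, and let $W\subseteq H^0(C_{\overline K},L)$ be a $4p\sigma$-free linear series with $\dim W=r+1$. Then
\[
g\binom{r+\sigma}{r}\leq h^0\big(C_{\overline K},\omega_C\otimes L^{\sigma}\big).
\]
\end{maintheorem}

We apply this inequality to two kinds of projective models. Theorem~\ref{thm:plane} is the case $r=2$ of Part (i).

\begin{maintheorem}\label{thm:models}
Let $A$ and $C$ be as in Theorem~\ref{thm:free}.
\begin{enumerate}[(i)]
\item If $C_{\overline K}$ is a complete intersection in $\PP^r$ of type $2\leq d_1\leq\cdots\leq d_{r-1}$, then
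\[
g<\Big(4p\,\frac{d_1+\cdots+d_{r-1}}{d_1}+1\Big)^r.
\]
\item Let $Z\subset\PP^2_{\overline K}$ be an integral curve of degree $d$ with normalization $C_{\overline K}$, all of whose points have multiplicity at most $\mu$. Let $\delta$ be the difference between its arithmetic and geometric genus. If $g>(4p\mu+1)^2$, then
\[
\delta\geq\frac12\Big(\frac1\mu-\frac{4p}{\sqrt g-1}\Big)^2d^2.
\]
\end{enumerate}
\end{maintheorem}

Taking $\mu=2$ in Part (ii), we see that the failure in Theorem~\ref{thm:plane} cannot be repaired by allowing a few nodes. For fixed $p$ and $g\to\infty$, the nodes must account for asymptotically at least a quarter of the arithmetic genus.

\subsection{Related work}

\subsubsection{Curves on general abelian varieties}

The closest earlier results exclude curves of small gonality or small genus. Pirola \cite{Pirola89} proved that a very general complex abelian variety of dimension at least three contains no hyperelliptic curve, so that it is not an isogeny factor of a hyperelliptic Jacobian of any genus. Oort and de Jong \cite{OortdeJong} studied hyperelliptic curves on abelian varieties in arbitrary characteristic. Voisin \cite{Voisin} showed that the minimal gonality of a curve on a very general complex abelian variety tends to infinity with the dimension, and Martin \cite{Martin} obtained a linear lower bound. For the genus, Pirola \cite{Pirola95} gave a quadratic lower bound. A smooth plane curve of degree $d$ has gonality $d-1$, so these theorems apply to it only when $d$ is bounded in terms of $g$. We do not know of an earlier result that excludes plane Jacobians of all degrees at once.

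\subsubsection{Infinitesimal methods}

The use of Kodaira--Spencer classes to restrict families of Jacobians with an abelian subvariety is well established; see, for example, the work of Ciliberto, van der Geer, and Teixidor i Bigas \cite{CvdGT}. For complex plane curves, Favale, Naranjo, and Pirola \cite{FNP} bound the rank of a deformation from below by working in the Jacobian ring, and thereby bound the dimension of a constant subvariety of the Jacobian. We start from the same standard compatibility of cup products. We do not use the Jacobian ring, and instead apply the compatibility to a single syzygy of minimal degree among the differential forms pulled back from $A$.

\subsubsection{Frobenius and local cohomology}

Section~\ref{sec:frobenius} rests on a principle familiar from the theory of $F$-singularities: Frobenius raises the pole order of a local cohomology class on a regular scheme. It follows from the flatness of Frobenius \cite{Kunz}, and a much more general form is Smith's characterization of $F$-rational rings \cite{Smith}. Our contribution is to transport this principle to $H^1(C,\calO_C)$ by means of a free linear series. Finally, Lemma~\ref{lem:normality} is an elementary criterion for the geometric normality of a singular plane curve, a property studied for nodal curves on surfaces by Chiantini and Sernesi \cite{ChiantiniSernesi}.

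\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}

In this section we fix notation and recall the standard facts that we need. Unless stated otherwise, curves are smooth, projective, and geometrically connected. A \emph{form} is a homogeneous polynomial.

\subsection{Principal parts}\label{sec:pp}

Let $C$ be a curve over an algebraically closed field $k$. The space of \emph{principal parts} on $C$ is
\[
\calP=\bigoplus_{x\in C(k)}k(C)/\calO_{C,x}.
\]
Every rational function $f$ has a principal part $\pp(f)\in\calP$, and there is an exact sequence
\[
0\longrightarrow k\longrightarrow k(C)\xrightarrow{\ \pp\ }\calP\longrightarrow H^1(C,\calO_C)\longrightarrow0.
\]
We write $[\pi]$ for the class of $\pi\in\calP$. Given an effective divisor $D$, we denote by $\calP(D)=H^0(C,\calO_C(D)/\calO_C)$ the subspace of principal parts whose poles are bounded by $D$.

A nonzero section $a$ of a line bundle $M$ defines a multiplication map $H^1(C,\calO_C)\to H^1(C,M)$, written $\lambda\mapsto a\lambda$. Identifying $M$ with $\calO_C(\dv a)$ and taking the long exact sequence, we obtain
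\begin{equation}\label{eq:killed}
a\lambda=0\quad\Longleftrightarrow\quad\lambda=[\pi]\ \text{ for some }\pi\in\calP(\dv a).
\end{equation}

Suppose that $k$ has characteristic $p>0$. The absolute Frobenius induces a $p$-linear map $F$ on $H^1(X,\calO_X)$ for every $k$-scheme $X$, and $F$ commutes with pullback. On a curve it is given by $F[\pi]=[\pi^p]$. A subspace $\Lambda\subseteq H^1(C,\calO_C)$ is \emph{Frobenius-stable} if $F(\Lambda)\subseteq\Lambda$.

\subsection{Kodaira--Spencer classes}

Let $X$ be a smooth variety over a field $K$, and let $\partial\colon K\to K$ be a derivation. Locally on $X$ we may extend $\partial$ to a derivation of $\calO_X$. The differences of these local extensions form a cocycle, whose class is the \emph{Kodaira--Spencer class} $\kappa_X(\partial)\in H^1(X,T_X)$.

\begin{lemma}\label{lem:functorial}
Let $u\colon C\to A$ be a morphism of smooth $K$-varieties. For every derivation $\partial$ of $K$ and every $\eta\in H^0(A,\Omega^1_{A/K})$, we have
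\[
\kappa_C(\partial)\cdot u^*\eta=u^*\big(\kappa_A(\partial)\cdot\eta\big)\quad\text{in }H^1(C,\calO_C).
\]
\end{lemma}

\begin{proof}
Cover $C$ by affine open sets, each mapping into an affine open set of $A$, and choose extensions $\partial_i$ and $\partial_i'$ of $\partial$ on them. The map $\partial_i\circ u^*-u^*\circ\partial_i'$ is a $K$-linear derivation, hence a local section of $u^*T_A$. The coboundary of these sections shows that $du(\kappa_C(\partial))=u^*\kappa_A(\partial)$ in $H^1(C,u^*T_A)$. Contracting with $\eta$ gives the claim.
\end{proof}

Now let $A$ be a principally polarized abelian variety over $K$. The polarization identifies $H^1(A,\calO_A)$ with $\Lie A$, the dual of $H^0(A,\Omega^1_{A/K})$. In this way $\kappa_A(\partial)$ becomes a bilinear form on $H^0(A,\Omega^1_{A/K})$. It is symmetric, because the first-order deformations that preserve the polarization are exactly the symmetric bilinear forms. This holds in every characteristic: the Kodaira--Spencer map identifies the cotangent bundle of the smooth moduli stack $\calA_g$ over $\ZZ$ with the symmetric square of the Hodge bundle \cite[Chapters III and IV]{FaltingsChai}.

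\begin{definition}\label{def:versal}
A principally polarized abelian variety $A$ over $K$ is \emph{versal} if every symmetric bilinear form on $H^0(A,\Omega^1_{A/K})$ is equal to $\kappa_A(\partial)$ for some derivation $\partial$ of $K$.
\end{definition}

\begin{example}\label{ex:generic}
Let $T$ be an integral scheme over $\FF_p$ with a smooth morphism to $\calA_g\otimes\FF_p$, and let $K$ be its function field. The morphism is surjective on tangent spaces, so the generic fiber of the universal family is versal over $K$. For instance, $T$ may be a component of the fine moduli space with level $n$ structure, where $n\geq3$ is prime to $p$.
\end{example}

Derivations extend to separable field extensions, and $\kappa_A$ is linear in $\partial$. Hence a versal abelian variety remains versal over the separable closure of $K$.

\subsection{Homomorphisms to Jacobians}

We now record everything that will be used about $A$ in terms of the curve alone.

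\begin{definition}\label{def:system}
Let $C$ be a curve over an algebraically closed field $k$. A \emph{versal system} of size $g$ on $C$ consists of differentials $\omega_1,\ldots,\omega_g\in H^0(C,\omega_C)$ and classes $\lambda_1,\ldots,\lambda_g\in H^1(C,\calO_C)$ with the following property. For every symmetric $g\times g$ matrix $\beta$ over $k$, there is a class $\xi_\beta\in H^1(C,T_C)$ such that
\begin{equation}\label{eq:system}
\xi_\beta\cdot\omega_i=\sum_{j=1}^g\beta_{ij}\lambda_j\qquad\text{for }i=1,\ldots,g.
\end{equation}
The \emph{span} of the system is the subspace $\Lambda\subseteq H^1(C,\calO_C)$ generated by the $\lambda_j$.
\end{definition}

We do not require either collection to be linearly independent.

\begin{proposition}\label{prop:system}
Let $A$ be a versal principally polarized abelian variety of dimension $g$ over $K$, let $C$ be a curve over $K$, and let $h\colon A\to\Jac(C)$ be a homomorphism. Then $C_{\overline K}$ carries a versal system of size $g$ whose span $\Lambda$ is the image of the differential of $h$. If $K$ has positive characteristic, then $\Lambda$ is Frobenius-stable.
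\end{proposition}

\begin{proof}
We may assume that $K$ is separably closed, so that $C$ has a rational point. Identify $A$ with $\Pic^0(A)$ by the polarization. The homomorphism $h$ is given by a line bundle on $A\times C$, which we trivialize along the two axes. Viewed as a family over $C$, this bundle defines a $K$-morphism $u\colon C\to A$ with $u^*=h$ on $\Pic^0$. The differential of $h$ is thus the pullback $u^*\colon H^1(A,\calO_A)\to H^1(C,\calO_C)$.

Choose a basis $\eta_1,\ldots,\eta_g$ of $H^0(A,\Omega^1_{A/K})$, let $\ell_1,\ldots,\ell_g$ be the dual basis of $H^1(A,\calO_A)$, and set $\omega_i=u^*\eta_i$ and $\lambda_j=u^*\ell_j$. Given a symmetric matrix $\beta$ over $K$, versality provides a derivation $\partial$ with $\kappa_A(\partial)\cdot\eta_i=\sum_j\beta_{ij}\ell_j$. By Lemma~\ref{lem:functorial}, the class $\xi_\beta=\kappa_C(\partial)$ satisfies \eqref{eq:system}. The case of a matrix over $\overline K$ follows by linearity. Finally, $\Lambda$ is the image of a pullback map, and so is Frobenius-stable.
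\end{proof}

\section{Syzygies of differential forms}

In this section we show that the span of a large versal system is annihilated by two coprime forms of small degree. The characteristic plays no role here.

Let $C$ be a curve over an algebraically closed field $k$, let $W\subseteq H^0(C,L)$ be a linear series, and let $S=\Sym W$. A form in $S_j$ restricts to a section of $L^j$, and we use the same letter for both.

\begin{lemma}\label{lem:square}
Let $(\omega_i,\lambda_j)$ be a versal system on $C$ with span $\Lambda$. Suppose that $s_1,\ldots,s_g\in S_\tau$ satisfy
\begin{equation}\label{eq:syzygy}
s_1\omega_1+\cdots+s_g\omega_g=0\quad\text{in }H^0(C,\omega_C\otimes L^\tau).
\end{equation}
Then $G^2\Lambda=0$ for every $k$-linear combination $G$ of $s_1,\ldots,s_g$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:syzygy} by $\xi_\beta$ and using \eqref{eq:system}, we obtain
\[
\sum_{i,j}\beta_{ij}\,s_i\lambda_j=0\quad\text{in }H^1(C,L^\tau)
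\]
for every symmetric matrix $\beta$. Write $G=\sum_ic_is_i$ for a column vector $c\in k^g$, and put $\lambda_c=\sum_jc_j\lambda_j$. Let $e_l$ be the $l$-th standard basis vector. The symmetric matrices $cc^{t}$ and $ce_l^{t}+e_lc^{t}$ give, respectively,
\[
G\lambda_c=0\quad\text{ and }\quad G\lambda_l+s_l\lambda_c=0.
\]
Multiplying the second identity by $G$ and using the first, we find that $G^2\lambda_l=0$ for every $l$.
\end{proof}

\begin{proposition}\label{prop:annihilator}
Let $\Lambda\neq0$ be the span of a versal system of size $g$ on $C$. Suppose that $W$ is $\sigma$-free and that
\[
g\dim S_\sigma>h^0(C,\omega_C\otimes L^\sigma).
\]
Then there are coprime forms $a,b\in S_m$, with $1\leq m\leq2\sigma$, such that $a\Lambda=b\Lambda=0$.
\end{proposition}

\begin{proof}
By the inequality, there is a nonzero tuple in $S_\sigma^{g}$ satisfying \eqref{eq:syzygy}. Choose a nonzero solution $(s_1,\ldots,s_g)$ of the smallest possible degree $\tau\leq\sigma$. If $\tau=0$, then Lemma~\ref{lem:square} shows that a nonzero constant annihilates $\Lambda$. Hence $\tau\geq1$.

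We claim that the $s_i$ have no common factor of positive degree. Such a factor would have degree at most $\sigma$, so its restriction to $C$ would be nonzero. Since $C$ is integral, we could cancel it from \eqref{eq:syzygy} and obtain a solution of smaller degree.

Let $G$ be one of the nonzero $s_i$. For each irreducible factor of $G$, the linear combinations of the $s_i$ that it divides form a proper subspace. Since $k$ is infinite, some linear combination $G'$ lies in none of these subspaces, and is therefore coprime to $G$. By Lemma~\ref{lem:square} we may take $a=G^2$, $b=(G')^2$, and $m=2\tau$.
\end{proof}

\section{Frobenius-stable subspaces}\label{sec:frobenius}

We keep the notation of the previous section, and assume in addition that $k$ has characteristic $p>0$. Our goal is the following result.

\begin{proposition}\label{prop:frobenius}
Let $a,b\in S_m$ be coprime forms of degree $m\geq1$, and suppose that $W$ is $2pm$-free. If $\Lambda\subseteq H^1(C,\calO_C)$ is a Frobenius-stable subspace with $a\Lambda=b\Lambda=0$, then $\Lambda=0$.
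\end{proposition}

The next example shows the mechanism, as well as the need for both hypotheses.

\begin{example}\label{ex:class}
Let $C\subset\PP^2$ be a smooth curve of degree $d\geq3$ not passing through $(1:0:0)$. On the cover of $C$ by the open sets $y\neq0$ and $z\neq0$, the function $x^2/(yz)$ is a \v Cech cocycle. Its class $\lambda$ is annihilated by $y$ and $z$. It is nonzero, because $x^2\notin(y,z)$ and $C$ lies on no conic. The class $F\lambda$ is represented by $x^{2p}/(yz)^p$. If $d>2p+1$, it is no longer annihilated by $y$, since $x^{2p}y\notin(y^p,z^p)$. If $d=3$, on the other hand, then $\lambda$ spans the Frobenius-stable space $H^1(C,\calO_C)$.
\end{example}

In general $a$ and $b$ may have common zeros on $C$, and for this reason we work with principal parts instead of \v Cech cocycles.

\subsection{A lemma on generalized fractions}

Given coprime forms $a$ and $b$ of positive degree, consider the $S$-module
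\[
Q=S\big[\tfrac1{ab}\big]\Big/\Big(S\big[\tfrac1a\big]+S\big[\tfrac1b\big]\Big).
\]
The $p$-th power map on $S[\frac1{ab}]$ descends to an additive map $x\mapsto x^p$ on $Q$.

\begin{lemma}\label{lem:fractions}
Let $f\in S$ be a form.
\begin{enumerate}[(i)]
\item For $n\geq1$, the class of $f/(ab)^n$ in $Q$ is zero if and only if $f\in(a^n,b^n)$.
\item Let $x\in Q$ be the class of $f/(ab)$. If $ax^{q}=0$ for every power $q$ of $p$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
One direction of (i) is clear. For the other, suppose that $f/(ab)^n=v/a^N+w/b^N$, where we may take $N\geq n$. Then $f(ab)^{N-n}=vb^N+wa^N$. By coprimality, $a^{N-n}$ divides $v$ and $b^{N-n}$ divides $w$. Dividing by $(ab)^{N-n}$ gives $f\in(a^n,b^n)$.

By (i), the annihilator of $x$ is the homogeneous ideal $\mathfrak c=(a,b):f$, and the annihilator of $x^q$ is $(a^q,b^q):f^q$. The polynomial ring $S$ is free over its subring of $q$-th powers, and colon ideals commute with flat extension. Hence the second ideal is generated by the $q$-th powers of the elements of $\mathfrak c$. If $x\neq0$, then $\mathfrak c$ is generated in positive degrees, so the annihilator of $x^q$ contains no nonzero form of degree less than $q$. In particular, it does not contain $a$ once $q>\deg a$.
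\end{proof}

\subsection{Proof of Proposition~\ref{prop:frobenius}}

For $e\in\{1,p\}$, a \emph{presentation of level $e$} of a class $\lambda\in H^1(C,\calO_C)$ is a triple $(\pi,\pi',\varphi)$ such that
\begin{itemize}
\item $\pi\in\calP(\dv a^e)$ and $\pi'\in\calP(\dv b^e)$ both represent $\lambda$;
\item $\varphi\in S[\frac1{ab}]$ is of the form $f/(ab)^e$ with $f\in S_{2em}$; and
\item $\pi-\pi'=\pp(\varphi|_C)$.
\end{itemize}
Presentations of a given level can be added and subtracted. If $(\pi,\pi',\varphi)$ is a presentation of level $1$ of $\lambda$, then it is also one of level $p$, and $(\pi^p,(\pi')^p,\varphi^p)$ is a presentation of level $p$ of $F\lambda$.

\medskip\noindent{\bf Existence.} Every $\lambda\in\Lambda$ has a presentation of level $1$. Indeed, by \eqref{eq:killed} it has representatives $\pi\in\calP(\dv a)$ and $\pi'\in\calP(\dv b)$. Their difference is the principal part of a rational function with poles bounded by $\dv(ab)$. This function is a section of $L^{2m}$ divided by $ab$, and the section comes from $S_{2m}$ by freeness.

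\medskip\noindent{\bf Uniqueness.} Let $(\pi,\pi',\varphi)$ be a presentation of level $p$ of the zero class, with $\varphi=f/(ab)^p$. We claim that
\begin{enumerate}[(a)]
\item the class of $\varphi$ in $Q$ is zero; and
\item if $\varphi=0$, then $\pi=\pi'=0$.
\end{enumerate}
Both $\pi$ and $\pi'$ are principal parts of rational functions. By freeness in degree $pm$, we may write $\pi=\pp(v/a^p)$ and $\pi'=\pp(w/b^p)$ with $v,w\in S_{pm}$. The function $\varphi-v/a^p+w/b^p$ has no poles on $C$, and is therefore constant on $C$. Adding a scalar multiple of $a^p$ to $v$, we may assume that the constant is zero. The form $f-vb^p+wa^p$ of degree $2pm$ then vanishes on $C$, so by freeness it is zero in $S$. Thus
\[
\varphi=\frac v{a^p}-\frac w{b^p}\quad\text{in }S\big[\tfrac1{ab}\big],
\]
which proves (a). If $\varphi=0$, then $vb^p=wa^p$, and so $a^p$ divides $v$. Hence $v/a^p=w/b^p$ is a constant, which proves (b).

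\medskip\noindent{\bf Removing the fraction.} For $\lambda\in\Lambda$, choose a presentation $(\pi,\pi',\varphi)$ of level $1$, and let $\rho(\lambda)\in Q$ be the class of $\varphi$. By (a), every presentation of level $p$ of $\lambda$ gives the same class. Since $F\lambda\in\Lambda$, it follows that
\[
\rho(F\lambda)=\rho(\lambda)^p.
\]
The class of any fraction $f/(ab)$ is annihilated by $a$. Therefore $a\rho(\lambda)^{p^n}=a\rho(F^n\lambda)=0$ for all $n$, and Lemma~\ref{lem:fractions} (ii) gives $\rho(\lambda)=0$.

By Lemma~\ref{lem:fractions} (i), we can now write $\varphi=v/a-w/b$ with $v,w\in S_m$. Replacing $\pi$ by $\pi-\pp(v/a)$ and $\pi'$ by $\pi'-\pp(w/b)$, we see that every $\lambda\in\Lambda$ has a presentation of level $1$ of the form $(\pi_\lambda,\pi_\lambda,0)$.

\medskip\noindent{\bf Removing the principal part.} The triples $(\pi_{F\lambda},\pi_{F\lambda},0)$ and $(\pi_\lambda^p,\pi_\lambda^p,0)$ are presentations of level $p$ of the same class. Applying (b) to their difference, we obtain $\pi_{F\lambda}=\pi_\lambda^p$. Hence
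\[
\pi_\lambda^{p^n}=\pi_{F^n\lambda}\in\calP(\dv a)\quad\text{for all }n\geq0.
\]
Taking the $p^n$-th power multiplies every pole order by $p^n$, so this forces $\pi_\lambda=0$. We conclude that $\lambda=[\pi_\lambda]=0$. \qed

\section{Jacobians containing a versal abelian variety}

In this section we prove Theorems~\ref{thm:plane}, \ref{thm:free}, and~\ref{thm:models} from the introduction. We first comment on the hypotheses of Theorem~\ref{thm:plane}.
\begin{enumerate}
\item Some lower bound on $g$ is needed. For a smooth plane quartic the map $\Sym^2H^0(\omega_C)\to H^0(\omega_C^2)$ is bijective, so the Jacobian of the generic quartic is versal of dimension three.
\item Versality cannot be dropped, since plane Jacobians themselves have arbitrarily large dimension.
\item Smoothness cannot be dropped, since $A$ embeds in some Jacobian and every curve has a birational plane model.
\end{enumerate}

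\subsection{Proof of Theorem~\ref{thm:free}}

By Proposition~\ref{prop:system}, the curve $C_{\overline K}$ carries a versal system of size $g$ whose span $\Lambda$ is nonzero and Frobenius-stable. We have $\dim S_\sigma=\binom{r+\sigma}r$. If the stated inequality fails, then Proposition~\ref{prop:annihilator} gives coprime forms of degree $m$, with $1\leq m\leq2\sigma$, that annihilate $\Lambda$. Since $2pm\leq4p\sigma$, the series $W$ is $2pm$-free. Proposition~\ref{prop:frobenius} then gives $\Lambda=0$, a contradiction. \qed

\subsection{Complete intersections}

\begin{proof}[Proof of Theorem~\ref{thm:models} (i)]
Put $B=(d_1+\cdots+d_{r-1})/d_1$. By adjunction, $\omega_C=\calO_C(D)$ with $D=Bd_1-r-1$, and $D\geq0$ because $\Jac(C)\neq0$. Every section of $\calO_C(j)$ on a complete intersection is the restriction of a form, and $C$ lies on no hypersurface of degree less than $d_1$. The hyperplane series is therefore $(d_1-1)$-free.

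Let $\sigma=\lfloor(d_1-1)/(4p)\rfloor$. Then $4p\sigma\leq d_1-1$ and $d_1\leq4p(\sigma+1)$. The second inequality gives $D<4pB(\sigma+1)$, and hence
\[
D+\sigma+i<(4pB+1)(\sigma+i)\qquad\text{for }i=1,\ldots,r.
\]
Multiplying these inequalities and applying Theorem~\ref{thm:free}, we obtain
\[
g\binom{r+\sigma}r\leq h^0\big(C_{\overline K},\calO_C(D+\sigma)\big)\leq\binom{r+D+\sigma}r<(4pB+1)^r\binom{r+\sigma}r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
A line has trivial Jacobian. Any other smooth plane curve is a complete intersection as above, with $r=2$ and $B=1$. A homomorphism $A\to\Jac(Z)$ with nonzero differential would therefore force $g<(4p+1)^2$. The last assertion follows because closed immersions and separable isogenies are injective on tangent spaces.
\end{proof}

\subsection{Singular plane models}

To treat singular curves, we show that their hyperplane series remains free as long as the singularities are few and of bounded multiplicity.

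\begin{lemma}\label{lem:normality}
Let $Z\subset\PP^2$ be an integral curve of degree $d$ over an algebraically closed field, with normalization $\nu\colon C\to Z$. Let $\mu$ and $\delta$ be as in Theorem~\ref{thm:models} (ii), and let $0\leq j<d/\mu$. If some section of $\nu^*\calO(j)$ is not the restriction of a form, then
\[
\delta\geq\frac12\Big(\frac d\mu-j\Big)^2.
\]
\end{lemma}

\begin{proof}
Since $Z$ is Gorenstein, the conductor of $\nu$ defines a subscheme $\Delta\subset Z$ of length $\delta$. Let $c$ be a nonzero form of the smallest degree $e$ that vanishes on $\Delta$. No nonzero form of degree $e-1$ vanishes on $\Delta$, so $\delta\geq e(e+1)/2$. It suffices to prove that $e\geq d/\mu-j$. We may assume that $e<d$, so that $c$ does not vanish identically on $Z$.

Let $y$ be a section of $\nu^*\calO(j)$ that is not the restriction of a form. By the definition of the conductor, $cy$ is a section of $\calO_Z(e+j)$, hence the restriction of a form. After cancelling common factors, we have $y=c_2/c_1$ on $C$, where $c_1$ and $c_2$ are coprime forms of degrees $e_1\leq e$ and $e_1+j$. Our choice of $y$ implies that $e_1\geq1$.

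Let $P\in Z$ be a zero of $c_1$, and let $x\in C$ lie over $P$. Since $y$ is regular at $x$, we have $\ord_x(c_2)\geq\ord_x(c_1)>0$. Denote by $i_P$ the intersection multiplicity of $c_1$ and $c_2$ at $P$, by $\mathfrak m_P$ the maximal ideal of $\calO_{\PP^2,P}$, and by $\mu_x$ the minimal order at $x$ of an element of $\mathfrak m_P$. The ideal $(c_1,c_2)$ has colength $i_P$ in $\calO_{\PP^2,P}$, so it contains $\mathfrak m_P^{i_P}$. It follows that
\[
\ord_x(c_1)=\min\big(\ord_x(c_1),\ord_x(c_2)\big)\leq i_P\,\mu_x.
\]
The sum of the $\mu_x$ over the points above $P$ is the multiplicity of $Z$ at $P$. Summing over all $x$ and applying B\'ezout's theorem on both sides, we obtain
\[
de_1\leq\mu\sum_Pi_P\leq\mu e_1(e_1+j).
\]
Hence $e\geq e_1\geq d/\mu-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models} (ii)]
We work over $\overline K$. Put $\varepsilon=4p/(\sqrt g-1)$, so that $\varepsilon<1/\mu$ by hypothesis. We have $d\geq3$ because $\Jac(C)\neq0$. Let $D=d-3$ and $\sigma=\lfloor D/(\sqrt g-1)\rfloor$. Then $D+\sigma+i<\sqrt g\,(\sigma+i)$ for $i=1,2$. Since $\nu_*\omega_C\subseteq\omega_Z=\calO_Z(D)$, this gives
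\[
h^0\big(C,\omega_C\otimes\nu^*\calO(\sigma)\big)\leq\binom{D+\sigma+2}2<g\binom{\sigma+2}2.
\]
By Theorem~\ref{thm:free}, the series cut out by lines is not $4p\sigma$-free. Now $4p\sigma\leq\varepsilon d<d/\mu$, and restriction to $C$ is injective on forms of degree less than $d$. It must therefore fail to be surjective in some degree $j\leq\varepsilon d$. The result follows from Lemma~\ref{lem:normality}.
\end{proof}

\subsection{Algebraically closed fields}\label{sec:closed}

A very general complex principally polarized abelian variety is versal with respect to the derivations of the field $\CC$. Propositions~\ref{prop:system} and~\ref{prop:annihilator} thus apply to it. If it has dimension $g\geq2$ and is an isogeny factor of the Jacobian of a smooth plane curve of degree $d$, then its tangent space is annihilated by two coprime forms of degree at most $2(d-3)/(\sqrt g-1)$. We have no substitute for Proposition~\ref{prop:frobenius} in this setting. What Theorem~\ref{thm:plane} does show is that any construction in characteristic zero must break down at all small primes.

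\begin{corollary}
Let $T$ be a scheme that is smooth over the moduli stack $\calA_g$ over $\ZZ$. Suppose that the universal abelian scheme over $T$ is an abelian subscheme of the Jacobian of a family of smooth plane curves. Then every prime $p\leq(\sqrt g-1)/4$ is invertible on $T$.
\end{corollary}

\begin{proof}
If such a prime $p$ is not invertible, then $T\otimes\FF_p$ is nonempty and smooth over $\calA_g\otimes\FF_p$. By Example~\ref{ex:generic}, the abelian variety over any of its generic points is versal. This contradicts Theorem~\ref{thm:plane}.
\end{proof}

Over an algebraically closed field of characteristic $p$, it is the other half of the argument that is missing. Proposition~\ref{prop:frobenius} still applies, but the plane curve may be defined only over an inseparable extension of the field of moduli of $A$. The derivations used in Proposition~\ref{prop:system} need not extend to such a field. We expect that neither difficulty changes the answer.

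\begin{conjecture}
In every characteristic, the geometric generic principally polarized abelian variety of sufficiently large dimension is not an isogeny factor of a plane Jacobian.
\end{conjecture}

\end{document}
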